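\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complex Riemannian foliations of Hermitian symmetric spaces]{The classification of complex Riemannian foliations of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Riemannian foliations with complex leaves on connected open subsets of an arbitrary simply connected Hermitian symmetric space. An irreducible space of non-compact type and rank $r$ carries exactly $r-1$ non-trivial ones up to isometry, even locally: the fibrations over its boundary components. On a reducible space every such foliation is a product. This completes the classification begun by Murphy and Nagy, who settled the compact type and proved polarity for the non-compact type.
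\end{abstract}

\maketitle

\section{Introduction}

Foliations by equidistant submanifolds are much less well understood on symmetric spaces of non-compact type than on their compact duals. Most of the available classifications assume that the leaves are the orbits of a group. Under this assumption, hyperpolar foliations were classified by Berndt, D\'iaz-Ramos and Tamaru \cite{BDT}, and polar foliations are known in codimension two \cite{DL1} and on spaces of rank one \cite{BD,DL2}.

We make no assumption of homogeneity or completeness, and ask instead that the leaves be complex submanifolds of a K\"ahler manifold. Such a Riemannian foliation is called \emph{complex}. We write $\cV$ for its tangent distribution and $\cH$ for the orthogonal complement. The foliation is \emph{polar} if $\cH$ is integrable, and \emph{trivial} if $\cV$ or $\cH$ is zero. Closed K\"ahler manifolds were studied by Nagy \cite{Nagy}. For a non-trivial complex Riemannian foliation of a connected open subset of an irreducible Hermitian symmetric space $N$, Murphy and Nagy \cite[Theorem 1.2]{MN} proved the following. If $N$ has compact type, the foliation is, up to an isometry, the restriction of one of the twistor fibrations
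\begin{equation}\label{twistor}
\CC P^{2n+1}\to\mathbb{H}P^n,\qquad SO_{2n+2}/U_{n+1}\to\mathbb{S}^{2n}.
\end{equation}
If $N$ has non-compact type, the foliation is polar. They asked whether the second case occurs \cite[Remark 1]{MN}.

It does. Consider the Siegel half-space of symmetric complex $n\times n$ matrices $\tau$ with $Y=\im\tau>0$, and send $\tau$ to its upper left block of a fixed size. The squared length of a covector $\sigma$ is $\tr(Y\sigma Y\bar\sigma)$, so this holomorphic map is a Riemannian submersion onto a smaller half-space.

The example has a counterpart on every $N$ of non-compact type. The curvature defines a triple product $\{abc\}=-R(a,\bar b)c$ on $T^{1,0}N$, and a vector $e$ with $\{eee\}=2e$ is called a \emph{tripotent}. By a \emph{Busemann tripotent} we mean a field $e$ of tripotents on $N$ such that $\xi=e+\bar e$ is a non-negative constant multiple of the gradient of a Busemann function. Each tripotent at a point extends to exactly one such field. We will see that
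\[
\cV=\operatorname{image}R(\xi,J\xi),\qquad \cH=\ker R(\xi,J\xi)
\]
defines a polar complex Riemannian foliation $\F_e$ of $N$.

Our aim is to show that there are no further building blocks. The first step is a splitting result. From now on $N=\CC^k\times N_1\times\dots\times N_l$ is a simply connected Hermitian symmetric space, with non-flat irreducible factors $N_i$.

\begin{thm}\label{split}
A complex Riemannian foliation of an open subset of $N$ is locally a product of complex Riemannian foliations of open subsets of $\CC^k,N_1,\dots,N_l$.
\end{thm}

The main result is the full classification.

\begin{thm}\label{main}
Let $\F$ be a complex Riemannian foliation of a connected open subset $M\subset N$.
\begin{itemize}
\item[(i)] Suppose that $N$ is irreducible, of non-compact type and of rank $r$, and that $\F$ is non-trivial. Then $\F=\F_e|_M$ for a unique Busemann tripotent $e$. Up to isometry there are exactly $r-1$ non-trivial foliations $\F_e$, one for each value $s=1,\dots,r-1$ of the rank of $e$.
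\item[(ii)] In general, $\F$ is the restriction of a unique product foliation $\F_0\times\F_1\times\dots\times\F_l$ of $N$ of the following kind. The leaves of $\F_0$ are parallel complex affine subspaces of $\CC^k$. For $i\geq1$, either $\F_i$ is trivial, or $N_i$ is compact and $\F_i$ is congruent to a fibration in \eqref{twistor}, or $N_i$ is non-compact and $\F_i$ is one of the foliations $\F_e$.
\end{itemize}
Conversely, all these products are complex Riemannian foliations.
\end{thm}

In particular every germ of a complex Riemannian foliation extends to all of $N$, and the extension is invariant under a transitive group of isometries. Table \ref{table} lists the foliations in (i).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$N$ & $r$ & leaves of $\cH$, for $1\leq s\leq r-1$\\
\hline
$SU(p,q)$, $p\leq q$ & $p$ & $SU(p-s,q-s)$\\
$SO^*(2n)$, $n\geq3$ & $\lfloor n/2\rfloor$ & $SO^*(2n-4s)$\\
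$Sp(n,\mathbb{R})$ & $n$ & $Sp(n-s,\mathbb{R})$\\
$SO_0(2,n)$, $n\geq3$ & $2$ & $SU(1,1)$\\
$E_{6(-14)}$ & $2$ & $SU(1,5)$\\
$E_{7(-25)}$ & $3$ & $SO_0(2,10)$, \ $SU(1,1)$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The non-compact case. Each group stands for its symmetric space.}
\label{table}
\end{table}

To prove (i) we must recover a point at infinity from a germ of a foliation. We fix a maximal tripotent $c$ of the normal bundle, parallel along the leaves. A computation in the tradition of Cartan's and Simons' identities shows that the positive principal directions for $c$ give equality in a curvature inequality valid throughout $N$. The equality case and the second variation of this inequality produce a tripotent $e$ which encodes the whole second fundamental form. The Codazzi equation then forces $e$ to be a Busemann tripotent. The argument is uniform and does not go through the list of symmetric spaces. Part (ii) follows from (i), Theorem \ref{split} and the irreducible compact case, which we quote from \cite{MN}.

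We give two applications. The first says that a single leaf is already rigid. For complex space forms, flat normal bundles were treated by Chen and Ogiue \cite{CO}.

\begin{cor}\label{leaf}
Let $L\subset N$ be a connected complex submanifold with flat normal bundle. If each normal space of $L$ is the tangent space of a totally geodesic submanifold, then $L$ is open in a leaf of one of the foliations of $N$ in Theorem \ref{main}(ii).
\end{cor}

\begin{cor}\label{quot}
Let $N$ be irreducible, of non-compact type and of rank $r$, and let $\Gamma$ be a discrete group of holomorphic isometries acting freely. The non-trivial complex Riemannian foliations of $\Gamma\backslash N$ correspond bijectively to the $\Gamma$-invariant Busemann tripotents of rank $1,\dots,r-1$. If there is one, $\Gamma\backslash N$ has infinite volume.
\end{cor}

\begin{rem}
The foliations $\F_e$ are classical objects. Their leaves are the fibres of the projections onto boundary components in the realisations of $N$ as a Siegel domain of the third kind, due to Pyatetskii-Shapiro \cite{PS} and Wolf--Kor\'anyi \cite{WK}; we do not use this description. Polar foliations built from parabolic subgroups appear in \cite{BDT,DL1}, and related almost-K\"ahler structures on tube domains in \cite{ADM}. What is new in Theorem \ref{main}(i) is that there are no other examples. As for Theorem \ref{split}, it is noted in \cite{MN} that reducible spaces of non-negative curvature can already be handled, so our contribution is to allow non-compact factors.
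\end{rem}

\section{Preliminaries}\label{prel}

Let $M\subset N$ be open. Put $Z=T^{1,0}M$, with Hermitian product $\la a,b\ra=g(a,\bar b)$. Our conventions are $R(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]}$ and
\[
\{abc\}=D(a,b)c=-R(a,\bar b)c,\qquad Q_ab=\tfrac12\{aba\}.
\]
The expression $\la\{abc\},d\ra$ is linear and symmetric in $a,c$, and antilinear and symmetric in $b,d$. Moreover $D(a,b)^*=D(b,a)$. As $\nabla R=0$, for any complex tangent vector $\xi$ we have
\[
\nabla_\xi\{abc\}=\{\nabla_\xi a,b,c\}+\{a,\nabla_{\bar\xi}b,c\}+\{a,b,\nabla_\xi c\},
\]
and $R\cdot R=0$ becomes the Jordan identity
\begin{equation}\label{jordan}
D(a,b)\{xyz\}=\{\{abx\},y,z\}-\{x,\{bay\},z\}+\{x,y,\{abz\}\}.
\end{equation}
In particular $[D(a,b),D(a,d)]=D(\{aba\},d)-D(a,\{bad\})$. Symmetrising in $b,d$ gives
\begin{equation}\label{jp}
D(\{aba\},d)+D(\{ada\},b)=2D(a,\{bad\}).
\end{equation}

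\subsection{The structure equations}
Let $\F$ be a smooth complex Riemannian foliation of $M$. Write $Z=V\oplus H$ for the $(1,0)$-parts of $\cV$ and $\cH$. Decompose $\nabla=\bn+\eta$, where the connection $\bn$ preserves $\cV$ and $\cH$ and each $\eta_\xi$ interchanges them. Each $\eta_\xi$ is skew-symmetric and commutes with $J$.

Integrability of $\cV$ means that $\eta$ is symmetric on $\cV\times\cV$, and the Riemannian condition means that it is skew-symmetric on $\cH\times\cH$. Comparing types, we get $\eta_{\bar u}v=0$ and $\eta_{\bar x}y=0$ for $u,v\in V$ and $x,y\in H$. Taking adjoints, $\eta_ux=0$ and $\eta_xv=0$. The remaining components on $Z$ are
\begin{equation}\label{eta}
\eta_uv=T(u,v),\qquad\eta_{\bar u}x=-C_xu,\qquad\eta_xy=A_xy,\qquad\eta_{\bar x}v=-A_x^*v.
\end{equation}
Here the O'Neill tensors $T:V\times V\to H$ and $A:H\times H\to V$ are complex bilinear, $T$ is symmetric and $A$ is skew-symmetric. The antilinear operator $C_x:V\to V$ is given by
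\[
\la C_xu,v\ra=\la x,T(u,v)\ra=\la C_xv,u\ra .
\]
It is self-adjoint for $\re\la\cdot,\cdot\ra$. Hence $C_x^2$ is Hermitian and non-negative, with the same kernel and image as $C_x$.

The next proposition is a complex form of O'Neill's equations and of identities in \cite{Nagy} and \cite[Section 2]{MN}. We include the proof to fix the signs.

\begin{propn}\label{struct}
For $u,v,w\in V$ and $x,y,z\in H$ we have:
\begin{itemize}
\item[(i)] $T(A_xy,v)=0$;
\item[(ii)] $\{xyz\}\in H$, so that $D(x,y)$ preserves $H$ and $V$;
\item[(iii)] $\bn_xT=0$;
\item[(iv)] $\la\{uxv\}-(\bn_{\bar x}T)(u,v),y\ra=\la v,(\bn_{\bar u}A)_xy\ra$;
\item[(v)] $(\bn_{\bar w}T)(u,v)=\{uwv\}^H$, and $(\bn_wT)(u,v)$ is symmetric in $u,v,w$;
\item[(vi)] $D(x,y)|_V=C_xC_y-A_xA_y^*$.
\end{itemize}
\end{propn}

\begin{proof}
Let $\beta(\xi)=\eta_\xi|_V$. This one-form and its $\bn$-derivatives vanish on $\overline V\oplus H$. Also $\beta(u)v=T(u,v)$ and $\la\beta(\bar x)v,y\ra=-\la v,A_xy\ra$. The torsion of $\bn$ is $\tau(\xi,\zeta)=\eta_\zeta\xi-\eta_\xi\zeta$, and
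\[
(R(\xi,\zeta)v)^H=(\bn_\xi\beta)(\zeta)v-(\bn_\zeta\beta)(\xi)v+\beta(\tau(\xi,\zeta))v .
\]
We evaluate this on various pairs $(\xi,\zeta)$, recalling that $R$ vanishes on pairs of $(1,0)$-vectors.

For $(x,y)$ the torsion is $-2A_xy$, which gives (i). For $(x,\bar y)$ the torsion is zero and $\la\{xyv\},z\ra=\la v,(\bn_{\bar x}A)_yz\ra$. One side is symmetric and the other skew-symmetric in $y,z$, so both vanish and (ii) follows. The torsion is also zero on $(x,u)$, $(u,\bar w)$ and $(u,w)$, and these pairs give (iii) and (v). For $(u,\bar x)$ the torsion lies in $\overline V\oplus H$, which gives (iv). Finally $\tau(x,\bar u)=-C_xu+\overline{A_x^*u}$, so
\[
\la\{xyv\},u\ra=\la\{xuv\},y\ra=\la T(C_xu,v),y\ra-\la v,A_yA_x^*u\ra=\la(C_xC_y-A_xA_y^*)v,u\ra.\qedhere
\]
\end{proof}

\subsection{Tripotents}
Until the end of this section $N$ has non-compact type. Each fibre of $Z$ is then a positive Hermitian Jordan triple system. (For the compact type the same holds after changing the sign of the product.) We use the following standard facts; see \cite[\S\S3--6]{Loos}, and also \cite{Wolf} for the last one.

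\smallskip
\noindent(J1) For a tripotent $e$, the operator $D(e,e)$ has eigenvalues in $\{0,1,2\}$. Its eigenspaces $Z_i=Z_i(e)$ satisfy the Peirce rules
\[
\{Z_iZ_jZ_k\}\subset Z_{i-j+k},\qquad D(Z_0,Z_2)=D(Z_2,Z_0)=0 .
\]
The map $Q_e$ vanishes on $Z_0\oplus Z_1$. On $Z_2$ it is an antiunitary involution preserving the triple product.

\smallskip
\noindent(J2) Let $e_1,\dots,e_n$ be tripotents which are \emph{orthogonal}, that is $D(e_i,e_j)=0$ for $i\neq j$. Then $e=\sum e_i$ is a tripotent, and there is an orthogonal decomposition $Z=\bigoplus_{0\leq i\leq j\leq n}Z_{ij}$ with $D(e_k,e_k)=\delta_{ik}+\delta_{jk}$ on $Z_{ij}$. The map $Q_e$ preserves each $Z_{ij}$. For $1\leq i\leq j$, the map $\{e_i,\cdot,e_j\}$ equals $(1+\delta_{ij})Q_e$ on $Z_{ij}$ and vanishes on the other summands.

\smallskip
\noindent(J3) Every $a$ has a spectral decomposition $a=\sum\lambda_ie_i$, with distinct $\lambda_i>0$ and non-zero orthogonal tripotents $e_i$ lying in the subtriple generated by $a$. The tripotent $e=\sum e_i$ is the \emph{support} of $a$. With $\lambda_0=0$, (J2) gives
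\begin{equation}\label{spec}
\{aaz\}=(\lambda_i^2+\lambda_j^2)z,\qquad\{aza\}=2\lambda_i\lambda_jQ_ez\qquad(z\in Z_{ij}).
\end{equation}
Hence $D(a,a)\geq0$, and
\begin{equation}\label{orth}
\la\{aab\},b\ra=0\iff b\in Z_0(e)\iff D(a,b)=0 .
\end{equation}

\smallskip
\noindent(J4) Let $N$ be irreducible of rank $r$. The tripotents at a point form $r+1$ orbits of the isotropy group, labelled by their rank $s=0,\dots,r$. The dimension of $Z_0(e)$ decreases strictly with $s$, from $\dim Z$ to $0$. When non-zero, the triple system $Z_0(e)$ is simple; equivalently, the boundary components of $N$ are irreducible.

\smallskip
The curvature inequality mentioned in the introduction is the first part of the next lemma.

\begin{lemma}\label{alg}
Let $c$ be a tripotent and $u\in Z$. Put $h=\{uuc\}$ and $k=\{ucu\}$.
\begin{itemize}
\item[(i)] $|k|\leq|h|$.
\item[(ii)] If $u\in Z_1(c)$, then $\la\{uuu\},u\ra=2|h|^2-|k|^2$.
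\item[(iii)] Suppose that $u\in Z_1(c)$ and $|k|=|h|$. Then $D(k,x)=0$ for every $x\in Z$ satisfying $2\la\{uux\},x\ra=\la\{hcx\},x\ra$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=\sum\lambda_ie_i$ be the spectral decomposition. Part (i) follows from \eqref{spec}, and equality holds exactly when $c=\sum_{i\geq0}c_i$ with $c_i\in Z_{ii}$. If $u\in Z_1(c)$, then \eqref{jordan} gives
\begin{equation}\label{cuk}
\{c,u,\{ucu\}\}=2\{\{cuu\},c,u\}-\{uuu\}.
\end{equation}
Pairing with $u$ proves (ii).

Assume the hypotheses of (iii). The $Z_{ii}$ are subtriples with $D(Z_{ii},Z_{jj})=0$ for $i\neq j$. Hence the $c_i$ are orthogonal tripotents, and $\{ccu\}=u$ gives $e_i\in Z_1(c_i)$ for $i\geq1$. By (J1), $f_i=Q_{e_i}c_i$ is a tripotent and $Q_{e_i}f_i=c_i$. By \eqref{spec},
\[
h=\sum2\lambda_i^2c_i,\qquad k=\sum2\lambda_i^2f_i .
\]
Applying \eqref{cuk} to $(c_i,e_i)$ in place of $(c,u)$ gives $\{c_ie_if_i\}=e_i$. Then \eqref{jp}, with $(a,b,d)=(e_i,c_i,f_i)$, reads $D(f_i,f_i)+D(c_i,c_i)=D(e_i,e_i)$. Therefore
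\[
2D(u,u)-D(h,c)=\sum2\lambda_i^2D(f_i,f_i).
\]
Each term on the right is non-negative. So the assumption on $x$ and \eqref{orth} give $D(f_i,x)=0$ for all $i$, whence $D(k,x)=0$.
\end{proof}

\subsection{The foliations $\F_e$}
A real tangent vector at one point of $N$ extends to a unique vector field $\xi$ such that the geodesics $t\mapsto\exp(t\xi_q)$, $q\in N$, remain at bounded distance from one another for $t\leq0$. The fields obtained in this way are the non-negative multiples of gradients of Busemann functions. Each is invariant under the stabiliser of a point at infinity in the identity component of the isometry group, and this stabiliser acts transitively and holomorphically \cite{Eb}. The Jacobi fields of this family of geodesics are bounded for $t\leq0$, and the Jacobi operator is parallel along geodesics. Hence
\begin{equation}\label{hess}
\nabla\xi=\sqrt{-R(\cdot,\xi)\xi}.
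\end{equation}
If $\xi=e+\bar e$ and $e$ is a tripotent at one point, it is a tripotent everywhere, by transitivity. We write $a_i$ for the component of $a\in Z$ in $Z_i(e)$.

\begin{propn}\label{model}
A Busemann tripotent $e$ satisfies
\begin{equation}\label{ode}
\nabla_ae=a_1+a_2,\qquad\nabla_{\bar a}e=-Q_ea\qquad(a\in Z).
\end{equation}
Conversely, a smooth field of tripotents satisfying \eqref{ode} on a connected open set is the restriction of a Busemann tripotent.

The bundles $V=Z_1(e)\oplus Z_2(e)$ and $H=Z_0(e)$ define a polar complex Riemannian foliation $\F_e$, for which
\begin{equation}\label{Te}
\la T(u,v),x\ra=\la\{uxv\},e\ra .
\end{equation}
\end{propn}

\begin{proof}
Identify a real vector $\zeta=a+\bar a$ with $a$. Then $-R(\cdot,\xi)\xi=D(e,e)-2Q_e$. This operator is $0$ on $Z_0$, it is $1$ on $Z_1$, and it is $2(1-Q_e)=(1-Q_e)^2$ on $Z_2$. So \eqref{hess} reads $\nabla_\zeta e=a_1+a_2-Q_ea$. The linear and antilinear parts of this formula are \eqref{ode}.

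Since $a_1+a_2=D(e,e)a-Q_e^2a$, the system \eqref{ode} restricts along any curve to an ordinary differential equation which is polynomial in $e$. A solution is thus determined by its value at one point, and the converse follows.

Let $x$ be a section of $H$. Differentiating $\{eex\}=0$ and using (J1), we get $D(e,e)\nabla_\zeta x=-\{e,a_1,x\}\in Z_1$. Hence
\[
(\nabla_\zeta x)^V=-\{e,a_1,x\}=-\{eax\}.
\]
This vanishes for $a\in H$, so $\cH$ is integrable and totally geodesic. For sections $u,v$ of $V$ it gives $\la\nabla_{u+\bar u}v,x\ra=\la\{uxv\},e\ra$. The right hand side is symmetric in $u,v$, so $\cV$ is integrable, and \eqref{Te} holds. The foliation is Riemannian because $\cH$ is totally geodesic.
\end{proof}

\section{Reduction results}\label{red}

In this section $N$ is arbitrary and $\F$ is a complex Riemannian foliation of an open subset. We prove Theorem \ref{split}. The starting point is that $T$ and $A$ are separated by the sign of the curvature.

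\begin{lemma}\label{sign}
For $x\in H$, the image of $C_x$ is the sum of the eigenspaces of $D(x,x)|_V$ with positive eigenvalue. The image of $A_x$ is the sum of those with negative eigenvalue.
\end{lemma}

\begin{proof}
By Proposition \ref{struct}(vi), $D(x,x)|_V$ is the difference of the non-negative operators $C_x^2$ and $A_xA_x^*$. Their images are those of $C_x$ and $A_x$, which are orthogonal by Proposition \ref{struct}(i).
\end{proof}

\begin{lemma}\label{prod}
Write $N$ as a product of Hermitian symmetric spaces $N^i$, and let $Z=\bigoplus Z^i$ be the corresponding splitting. If $H=\bigoplus(H\cap Z^i)$ at every point, then $\F$ is locally a product of complex Riemannian foliations of open subsets of the $N^i$.
\end{lemma}

\begin{proof}
The projection onto $H$ commutes with those onto the $Z^i$. So $H^i=H\cap Z^i$ and $V^i=V\cap Z^i$ are smooth bundles and $V=\bigoplus V^i$. For $x\in H^i$ the image of $D(x,x)$ lies in $Z^i$. By Lemma \ref{sign}, so do the images of $C_x$ and $A_x$. Since $T$ is symmetric and $A$ is skew-symmetric, $\la T(u,v),x\ra$ and $\la A_xy,v\ra$ vanish on vectors tangent to the factors unless all three are tangent to the same factor.

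Thus $\eta_\xi Z^j=0$ when $\xi$ is tangent to $N^i$ and $i\neq j$. In other words $V^j$ is $\nabla$-parallel along the other factors, so it is locally pulled back from $N^j$. The symmetries of $\eta$ restrict to $N^j$, and show that $V^j$ defines a Riemannian foliation there.
\end{proof}

For irreducible $N$, the vanishing statements in the next proposition are due to Murphy and Nagy \cite[Section 3]{MN}, with a different proof.

\begin{propn}\label{types}
Locally, $\F$ is a product of foliations of the flat, the compact and the non-compact part of $N$. The first has $T=A=0$, the second has $T=0$, and the third has $A=0$.
\end{propn}

\begin{proof}
Let $x\in H$. By (J3), the non-compact component of $x$ is a sum of eigenvectors of $D(x,x)$ with positive eigenvalues, and the compact component is a sum of eigenvectors with negative eigenvalues. The flat component lies in the kernel. As $D(x,x)$ preserves $H$, all three components belong to $H$, and Lemma \ref{prod} applies. On the three parts $D(x,x)$ is respectively zero, non-positive and non-negative, so Lemma \ref{sign} gives the rest.
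\end{proof}

\begin{propn}\label{inner}
If $T=0$ or $A=0$, then $\{HVH\}=0$. Consequently $\{HZH\}\subset H$.
\end{propn}

\begin{proof}
For $x\in H$ and $u,v\in V$ put $q_x(u,v)=\{uxv\}^H$. We claim that $q=0$. If $T=0$, then Proposition \ref{struct}(iv) equates a symmetric and a skew-symmetric expression in $x,y$, and the claim follows.

Suppose $A=0$. Then $\bn_{\bar x}T=q_x$ and $\bn_xT=0$. In horizontal directions $\bn=\nabla$, so the splitting $V\oplus H$ and the tensor $q$ are parallel along $\cH$. For a unitary frame $(x_i)$ of $H$, Proposition \ref{struct}(vi) gives
\[
|T|^2=\sum_i\tr\big(D(x_i,x_i)|_V\big),
\]
so $|T|^2$ is constant along $\cH$. Differentiating in the direction $\bar x$ gives $\la q_x,T\ra=0$ for all $x\in H$. Differentiating this tensor identity in the direction $x$ gives $0=\la q_x,\bn_{\bar x}T\ra=|q_x|^2$, as claimed.

Now $\la\{xuy\},v\ra=\overline{\la q_x(u,v),y\ra}=0$. For $z\in H$ we also have $\la\{xuy\},z\ra=\la\{xzy\},u\ra=0$, by Proposition \ref{struct}(ii).
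\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Proposition \ref{types} we may assume that $N$ has compact or non-compact type. Then $\{HZH\}\subset H$ by Proposition \ref{inner}. Let $x\in H$, and let $x'=\sum\lambda_je_j$ be the spectral decomposition of its component along one irreducible factor. For $z=\sum\lambda_j^{-1}e_j$ we have $\{xzx\}=\pm2x'$. Hence $x'\in H$, and Lemma \ref{prod} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Until further notice $N$ is irreducible of non-compact type, $\F$ is non-trivial, and we work near a point $p$. By Section \ref{red} and Proposition \ref{struct}(vi),
\begin{equation}\label{setup}
A=0,\qquad\{HZH\}\subset H,\qquad D(x,y)|_V=C_xC_y\quad(x,y\in H).
\end{equation}

\subsection{Computations along a leaf}
Let $x,y,z$ be sections of $H$ and $u,v$ sections of $V$. Differentiating $\la\{xyz\},v\ra=0$ in the direction $\bar u$ and using \eqref{eta}, we get
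\[
-\la\{C_xu,y,z\},v\ra-\la\{x,y,C_zu\},v\ra+\la\{xyz\},T(u,v)\ra=0 .
\]
By \eqref{setup} this says that
\begin{equation}\label{rep}
C_{\{xyz\}}=C_xC_yC_z+C_zC_yC_x .
\end{equation}

Since $H_p$ is a subtriple, (J3) provides a tripotent $c\in H_p$ with $H_p\cap Z_0(c)=0$: take the sum of a maximal orthogonal family of non-zero tripotents in $H_p$. Extend $c$ over the leaf of $\cH$ through $p$ by radial parallel transport, and then to a neighbourhood of $p$ as a basic field. Because $A=0$, basic fields are $\bn$-parallel along $\cV$. By Proposition \ref{struct}(ii), $\bn$ preserves the triple product of $H$. So $c$ is a smooth field of tripotents in $H$, with $H\cap Z_0(c)=0$ everywhere.

The operator $D(c,c)$ preserves $V$ and $H$, and $Z_2(c)=Q_cZ\subset H$. Hence
\[
V=W\oplus Z_0(c),\qquad W:=V\cap Z_1(c).
\]
As $C_c^2=D(c,c)|_V$, the operator $C_c$ vanishes on $Z_0(c)$ and is an antiunitary involution of $W$. Its fixed vectors form a smooth real subbundle $W^+$. We have $W=W^+\oplus iW^+$, and $\la\cdot,\cdot\ra$ is real on $W^+$.

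Let $u,u'$ be sections of $W^+$. Then $\nabla_uc=0$ and $\nabla_{\bar u}c=-u$. Differentiating $\{ccu'\}=u'$ gives
\[
(D(c,c)-1)\nabla_uu'=\{cuu'\}\in Z_2(c),\qquad(D(c,c)-1)\nabla_{\bar u}u'=\{ucu'\}\in Z_0(c).
\]
Denoting orthogonal projections by superscripts, we obtain
\begin{equation}\label{first}
T(u,u')^{Z_2(c)}=\{cuu'\}=\{cu'u\},\qquad(\bn_{\bar u}u')^{Z_0(c)}=-\{ucu'\},
\end{equation}
where the second equality comes from the symmetry of $T$.

The following proposition is the key step.

\begin{propn}\label{key}
For all $u\in W^+$ we have $|\{ucu\}|=|\{uuc\}|$ and $T(u,u)=\{uuc\}$.
\end{propn}

\begin{proof}
Extend $u$ to a section of $W^+$, and put $h=\{uuc\}$ and $k=\{ucu\}\in Z_0(c)$. We work on a leaf $L$, on whose tangent bundle $\bn$ is the Levi-Civita connection. Consider the symmetric form $B(v,v')=\la T(v,v'),c\ra$ on $V$. Since $c$ is $\bn$-parallel along $L$, Proposition \ref{struct}(v) shows that $\Phi(w,v,v'):=(\bn_wB)(v,v')$ is totally symmetric on $V$, and that
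\begin{equation}\label{dbar}
(\bn_{\bar w}B)(v,v')=\la\{vcv'\},w\ra .
\end{equation}
By the Peirce rules $\{VcV\}\subset Z_0(c)$. Hence $\bn_{\bar u}B=0$ identically.

We have $B(u,\cdot)=\la\cdot,u\ra$. Differentiating $B(u,u)=|u|^2$ along a real vector $w+\bar w$ tangent to $L$ therefore gives $\re\,(\bn_{w+\bar w}B)(u,u)=0$. By \eqref{dbar}, the complex linear form $w\mapsto\Phi(w,u,u)+\la w,k\ra$ has zero real part. Thus
\begin{equation}\label{phi}
\Phi(w,u,u)=-\la w,k\ra\qquad(w\in V).
\end{equation}
In particular $\Phi(u,u,u)=0$ identically.

Now take $w=\bn_{\bar u}u$. By \eqref{first}, $\la w,k\ra=-|k|^2$. From \eqref{dbar} and \eqref{phi} we find
\begin{align*}
(\bn^2_{u,\bar u}B)(u,u)&=-(\bn_{\bar w}B)(u,u)=|k|^2,\\
(\bn^2_{\bar u,u}B)(u,u)&=(\bn_{\bar u}\Phi)(u,u,u)=-3\Phi(w,u,u)=-3|k|^2 .
\end{align*}
By the Ricci identity, the first line minus the second equals $-2B(R^L(u,\bar u)u,u)$. By the Gauss equation,
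\[
B(R^L(u,\bar u)u,u)=\la R^L(u,\bar u)u,u\ra=-\la\{uuu\},u\ra-|T(u,u)|^2 .
\]
Hence $2|k|^2=\la\{uuu\},u\ra+|T(u,u)|^2$. With Lemma \ref{alg}(ii) this becomes
\[
3|k|^2=2|h|^2+|T(u,u)|^2 .
\]
On the other hand $|k|\leq|h|$ by Lemma \ref{alg}(i), and $|h|\leq|T(u,u)|$ because $h$ is an orthogonal projection of $T(u,u)$, by \eqref{first}. Both inequalities must be equalities.
\end{proof}

\begin{lemma}\label{conseq}
Let $u,u'\in W^+$. Then:
\begin{itemize}
\item[(i)] $D(\{ucu\},x)=0$ for all $x\in H$;
\item[(ii)] the number $\kappa=\la\{u'cu'\},\{ucu\}\ra$ is real, and $\kappa\geq|\{cuu'\}|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{setup}, $\la\{uux\},x\ra=\la\{xxu\},u\ra=|C_xu|^2$. Put $h=\{uuc\}=T(u,u)$. Using \eqref{rep} and $C_cu=u$, we compute
\[
\la x,\{hcx\}\ra=\la\{cxx\},h\ra=\la C_{\{cxx\}}u,u\ra=\la(C_cC_x^2+C_x^2C_c)u,u\ra=2|C_xu|^2 .
\]
So Lemma \ref{alg}(iii) applies.

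(ii) For $z=t+i\theta\in\CC$ put $w=u+zu'$ and $F(z)=|\{wwc\}|^2-|\{wcw\}|^2$. Then $F\geq0$ by Lemma \ref{alg}(i), and $F$ vanishes on the real axis by Proposition \ref{key}. Let $\sigma=\{cuu'\}$. By \eqref{first},
\[
\{wwc\}=\{uuc\}+2t\sigma+|z|^2\{u'u'c\},\qquad\{wcw\}=\{ucu\}+2z\{ucu'\}+z^2\{u'cu'\}.
\]
So the quadratic part of $F$ at $0$ is $4t^2|\sigma|^2+\gamma|z|^2-2\re(z^2\kappa)$, for some real $\gamma$. It vanishes when $\theta=0$, which gives $\gamma=2\re\kappa-4|\sigma|^2$. The quadratic part is therefore
\[
4\theta^2(\re\kappa-|\sigma|^2)+4t\theta\im\kappa .
\]
As $F$ has a minimum at $0$, this form is non-negative. Hence $\im\kappa=0$ and $\kappa\geq|\sigma|^2$.
\end{proof}

\subsection{Constructing the tripotent}
Let $(u_j)$ be an orthonormal frame of $W^+$. Define the smooth field
\[
m=\sum_j\{u_jcu_j\}\in Z_0(c).
\]
At each point let $m=\sum\mu_ie_i$ be its spectral decomposition, and let $e=\sum e_i$ be its support.

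\begin{propn}\label{trip}
The field $e$ is smooth, $H=Z_0(e)$, and
\begin{equation}\label{Ce}
C_xv=\{xve\}\qquad(x\in H,\ v\in V).
\end{equation}
\end{propn}

\begin{proof}
By Lemma \ref{conseq}(i), $D(m,H)=0$. So $H\subset Z_0(e)$ by \eqref{orth}. In particular $c,e_1,e_2,\dots$ are orthogonal tripotents.

We first prove \eqref{Ce} for $x=c$. The antilinear map $\rho=\{c,\cdot,m\}$ preserves $Z_1(c)$. It takes values in $V$, since $\la\rho a,x\ra=\la\{mxc\},a\ra=0$ for $x\in H$. Hence it preserves $W$. For $u\in W^+$, Lemma \ref{conseq}(ii) shows that $\la\rho u,u\ra$ is real and that
\[
\la\rho u,u\ra=\la m,\{ucu\}\ra\geq\sum_j|\{cuu_j\}|^2 .
\]
The last sum is positive if $u\neq0$, because $\la\{cuu_j\},c\ra=\la u_j,u\ra$. The form $\la\rho u,u'\ra$ is symmetric, so by polarisation it is real on $W^+$. It follows that $\rho$ preserves $W^+$ and is symmetric and positive definite there.

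Apply (J2) to the family $c,e_1,e_2,\dots$. The map $\rho_i=\{c,\cdot,e_i\}$ is a real linear involution of $Z_1(c)\cap Z_1(e_i)$ and vanishes on the orthogonal complement, and these subspaces are mutually orthogonal. Therefore $\sum\rho_i=\{c,\cdot,e\}$ fixes every eigenvector of $\rho=\sum\mu_i\rho_i$ with positive eigenvalue. So it is the identity on $W^+$. By antilinearity it equals $C_c$ on $W$. Both maps vanish on $Z_0(c)$, so they agree on $V$.

Now let $x\in H$ and $v\in V$. By \eqref{rep}, \eqref{setup} and the case just proved,
\[
C_{\{xcc\}}v=D(x,c)C_cv+C_cD(c,x)v=D(x,c)\{cve\}+\{c,\{cxv\},e\}.
\]
Since $\{xce\}=0$, the right hand side equals $\{\{xcc\},v,e\}$ by \eqref{jordan}. As $D(c,c)$ is invertible on $H$, this proves \eqref{Ce}.

Write $Z_0(e)=H\oplus V'$ with $V'\subset V$. By \eqref{Ce}, $C_xV'=0$ for all $x\in H$. Then \eqref{setup} and \eqref{orth} give $D(H,V')=D(V',H)=0$. So the subtriple $H$ is a non-zero ideal of $Z_0(e)$, and $H=Z_0(e)$ by (J4).

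It follows from \eqref{spec} that $D(m,m)$ preserves $V=Z_1(e)\oplus Z_2(e)$ and is positive definite there. Since $D(m,m)e_i=2\mu_i^2e_i$, we have $e=\sqrt2\,(D(m,m)|_V)^{-1/2}m$, which is smooth.
\end{proof}

From now on $Z_i$ and the subscripts $0,1,2$ refer to $e$.

\begin{lemma}\label{nondeg}
\begin{itemize}
\item[(i)] $Z_2$ is contained in the span of $\{VHV\}$.
\item[(ii)] If $b\in Z_1$ and $\{ebx\}=0$ for all $x\in H$, then $b=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Peirce rules $u_j=\{cu_je\}\in Z_1$. By (J2), the operator $D(m,e)=\sum\mu_iD(e_i,e_i)$ preserves $Z_1$ and $Z_2$ and is invertible on each. For any $b$, \eqref{jordan} gives
\[
D(m,e)b=D(b,e)m=\sum_j\Big(2\{\{beu_j\},c,u_j\}-\{u_j,\{ebc\},u_j\}\Big).
\]
If $b\in Z_2$, then $\{ebc\}=0$ and $\{beu_j\}\in Z_1$. This proves (i). If $b$ is as in (ii), then $\{beu_j\}\in Z_0=H$, and $\la\{beu_j\},x\ra=\la u_j,\{ebx\}\ra=0$ for all $x\in H$. So every term of the sum vanishes, and $b=0$.
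\end{proof}

\subsection{Comparing with the Busemann tripotents}

\begin{propn}\label{solves}
The field $e$ satisfies \eqref{ode}.
\end{propn}

\begin{proof}
Let $\xi$ be a complex tangent vector. Differentiating $\{eee\}=2e$ gives $(D(e,e)-1)\nabla_\xi e=-Q_e\nabla_{\bar\xi}e$. Thus
\begin{equation}\label{comp02}
(\nabla_\xi e)_0=0,\qquad(\nabla_\xi e)_2=-Q_e\nabla_{\bar\xi}e .
\end{equation}

Next let $x$ be a section of $H$. Differentiating $\{eex\}=0$ gives
\[
\{e,\nabla_{\bar\xi}e,x\}=-D(e,e)\eta_\xi x .
\]
For $a\in Z$ we have $\eta_ax=0$ and $\eta_{\bar a}x=-\{e,a_1,x\}\in Z_1$, by \eqref{eta} and \eqref{Ce}. Only the $Z_1$-component of $b$ contributes to $\{ebx\}$. So Lemma \ref{nondeg}(ii) yields
\[
(\nabla_ae)_1=a_1,\qquad(\nabla_{\bar a}e)_1=0 .
\]

Finally, \eqref{Ce} is equivalent to \eqref{Te}. Differentiate \eqref{Te} in the direction $\bar a$. Since $\eta_{\bar a}V=0$ and $\eta_aH=0$, the result is
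\[
\la(\bn_{\bar a}T)(u,v),x\ra=\la\{uxv\},\nabla_ae\ra .
\]
By Proposition \ref{struct}(iv) and (v), the left hand side equals $\la\{uav\},x\ra=\la\{uxv\},a\ra$. Lemma \ref{nondeg}(i) now gives $(\nabla_ae)_2=a_2$, and then $(\nabla_{\bar a}e)_2=-Q_ea$ by \eqref{comp02}. All components of \eqref{ode} have been obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{trip}, \ref{solves} and \ref{model} show that in the setting of (i) each point has a neighbourhood on which $\F$ coincides with some $\F_e$.

Now let $N$ be arbitrary, and call the product foliations in (ii) \emph{standard}. They are complex and Riemannian, by Proposition \ref{model} and the corresponding property of \eqref{twistor}. By Theorem \ref{split}, $\F$ is locally a product. Its flat factor is parallel, by Proposition \ref{types}. Its non-trivial factors of compact type are given by the theorem of Murphy and Nagy stated in the introduction, and those of non-compact type by the previous paragraph. So $\F$ coincides with a standard foliation near each point.

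A standard foliation is invariant under a transitive Lie group of isometries, hence real analytic. Two of them which agree on an open set are therefore equal. As $M$ is connected, $\F$ is the restriction of exactly one standard foliation. This proves (ii) and the existence of $e$ in (i).

For uniqueness, let $e$ be the field constructed above near $p$, and let $e'$ be a Busemann tripotent defining the same foliation. Since $Z_0(e')=Z_0(e)$, the two have the same rank, and hence the same length, by (J4). Both satisfy \eqref{Te}, so $e'-e$ is orthogonal to $Z_2(e)$ by Lemma \ref{nondeg}(i). Thus $|e'|^2=|e|^2+|e'-e|^2$ at $p$, and $e'=e$.

By (J4), $\F_e$ is non-trivial exactly when the rank $s$ of $e$ satisfies $1\leq s\leq r-1$. Tripotents of the same rank give congruent foliations, and different ranks give different codimensions.
\end{proof}

The leaves of $\cH$ are totally geodesic with tangent spaces $Z_0(e)$, so Table \ref{table} is the usual list of boundary components \cite{Wolf}. It remains to prove the two applications.

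\begin{proof}[Proof of Corollary \ref{leaf}]
We use parallel submanifolds, as in \cite{HLO}. Near a point of $L$, the images of small parallel normal fields under the normal exponential map form a foliation $\F$. The images of the normal spaces form a complementary foliation, whose leaves $\Sigma_q$, $q\in L$, are totally geodesic and complex.

A vector tangent to $\F$ is a value of a Jacobi field $Y$ along a geodesic of some $\Sigma_q$ starting at $q$, with $Y(0),Y'(0)\in T_qL$. Since $\Sigma_q$ is totally geodesic, $Y$ stays orthogonal to it. So the two foliations are orthogonal, and $\F$ is complex and Riemannian. By Theorem \ref{main}, an open part of $L$ is open in a leaf of a standard foliation. By analyticity, $TL$ coincides with the tangent distribution of that foliation along all of $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
A non-trivial complex Riemannian foliation of $\Gamma\backslash N$ lifts to some $\F_e$. By the uniqueness in Theorem \ref{main}(i), $\F_e$ is $\Gamma$-invariant if and only if $e$ is. In that case $\xi=e+\bar e$ descends to a complete vector field on $\Gamma\backslash N$. By \eqref{hess} its divergence is a positive constant $\delta$. Its flow at time $t$ is then a diffeomorphism which multiplies the volume form by $\exp(\delta t)$, so the volume is infinite.
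\end{proof}

\end{document}
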